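# Spans as bimodules: a short computation of the homotopy Mackey functors of equivariant algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a ring $R$ in which $|G|$ is invertible. Brazelton proved that the K-groups of the twisted group rings $R_\theta[H]$ form Mackey functors, and that these are the homotopy of a spectral Mackey functor equivalent to the equivariant algebraic K-theory of Malkiewich and Merling. We give a short proof of both statements. One formula attaches a bimodule to every span of $G$-sets. The Mackey axioms then reduce to regrouping a direct sum, and the comparison commutes strictly with all spans.

## 1. Introduction

Let $G$ be a finite group, $R$ a ring, and $\theta\colon G\to\operatorname{Aut}(R)$ an action. Let $A=\bigoplus_{g\in G}Rg$ be the twisted group ring, in which $gr=\theta_g(r)g$. For any **subset** $U\subseteq G$ put
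$$A_U=\bigoplus_{g\in U}Rg .$$
For a subgroup $H$ this is the ring $A_H=R_\theta[H]$. A point $x=gH$ of $G/H$ is also a subset of $G$, and $A_x=gA_H$ is the free right $A_H$-module on $g$. We write $\mathcal P(-)$ for finitely generated projective left modules.

A *span* from $G/H$ to $G/L$ is a diagram $G/H\xleftarrow{p}T\xrightarrow{q}G/L$ of finite $G$-sets. We call the legs of every span $p$ and $q$. Spans are added by disjoint union and composed by
$$T\circ S=\{(t,s):p(t)=q(s)\}.$$
A *Mackey functor* is an additive functor on the Burnside category. Equivalently, it assigns an abelian group to each $G/H$ and a homomorphism to each isomorphism class of spans, preserving identities, sums and composites.

To a span $T$ from $G/H$ to $G/L$ we attach the $(A_L,A_H)$-bimodule
$$
B_T=\bigoplus_{t\in T,\ q(t)=L}A_{p(t)},\qquad rl\cdot(t,a)\cdot b=(lt,\ rlab). \tag{1}
$$
Here $(t,a)$ denotes the element $a$ of the summand indexed by $t$, and $r\in R$, $l\in L$, $b\in A_H$. On the three basic spans, (1) reads as follows.

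| Operation | Span | $B_T$ | $B_T\otimes_{A_H}-$ |
|---|---|---|---|
| restriction, $L\le H$ | $G/H\leftarrow G/L=G/L$ | $A_H$ | restriction of scalars |
| transfer, $H\le L$ | $G/H=G/H\to G/L$ | $\bigoplus_{x\in L/H}A_x=A_L$ | extension of scalars |
| conjugation, $L=gHg^{-1}$ | $G/H=G/H\to G/L$, with $gH\mapsto L$ | $A_{gH}=A_Lg$ | extension along $a\mapsto gag^{-1}$ |

Let $\mathbf K^{\mathrm{MM}}_G(R)$ denote the spectral Mackey functor $G/H\mapsto K(\mathcal P(R)^{hH})$ of Malkiewich and Merling [MM1]. We recall its definition in §3.

**Theorem.**

**(a)** *For every $n\ge0$, the assignments $G/H\mapsto K_n(R_\theta[H])$ and $T\mapsto K_n(B_T\otimes_{A_H}-)$ form a Mackey functor $\underline K^G_n(R)$. Its restrictions, transfers and conjugations are those in the table.*

**(b)** *There is a spectral Mackey functor $\mathbf K_G(R)$ with $\mathbf K_G(R)(G/H)\simeq K(R_\theta[H])$, on which each span $T$ acts by $B_T\otimes_{A_H}-$. In particular $\underline\pi_n\mathbf K_G(R)\cong\underline K^G_n(R)$.*

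**(c)** *There is a map of spectral Mackey functors $\mathbf K_G(R)\to\mathbf K^{\mathrm{MM}}_G(R)$. If $|G|$ is invertible in $R$, it is an equivalence, and so $\underline\pi_n\mathbf K^{\mathrm{MM}}_G(R)\cong\underline K^G_n(R)$.*

### Previous results

For trivial actions, the Mackey functors are due to Dress and Kuku [DK]. Merling [Me] identified $\mathcal P(R)^{hH}$ with $\mathcal P(R_\theta[H])$ when $|H|$ is invertible.

For $|G|$ invertible, the Theorem is due to Brazelton [Br, §§3–4]. He checks the seven Mackey axioms separately. His proof of the double coset formula uses explicit bases, an appendix on bimodule structures, and the Eilenberg–Watts theorem. He then compares restrictions, conjugations and transfers with those of [MM1] by three separate arguments, up to natural isomorphism, and transports the spectral structure.

There are related constructions in more general settings. Burciu [Bu] treats group actions on abelian categories. Calle, Chan and Mejia [CCM] treat coefficient systems of rings using a 2-categorical machine. There are ∞-categorical counterparts of the two spectral Mackey functors in [BGS] and [CMNN], and of the map between them, for trivial actions, in [V].

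### What is new

The contribution is the proof. Formula (1) treats all spans at once, and a single elementary lemma (Lemma 1) gives both the Mackey structure and the comparison. No functor in the argument depends on coset representatives, and no Mackey axiom is checked separately. We need neither the Eilenberg–Watts theorem nor higher categories. We also obtain $\mathbf K_G(R)$ directly from modules and bimodules, together with a strict comparison map.

The ingredients are classical. The bundles of §2 are a semilinear version of those of Dress and Kuku. Lemma 1 is a form of Mackey's imprimitivity theorem; compare [NRV] for graded rings. For trivial actions, $B_T$ linearizes the usual biset of a span; compare [HTW]. The device of duplicating objects to make an action strict comes from [MM1].

Beyond definitions, we use only two general properties of K-theory. The first is that $K_n$ sends isomorphic exact functors to equal maps, and direct sums of exact functors to sums of maps [Q]. The second is the multiplicativity of Waldhausen K-theory, stated in §3, which is needed even to define $\mathbf K^{\mathrm{MM}}_G(R)$.

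## 2. The Mackey functor

A *bundle* $M$ over a $G$-set $X$ is a family of $R$-modules $(M_x)_{x\in X}$ with additive maps $g\colon M_x\to M_{gx}$ such that
$$em=m,\qquad g(g'm)=(gg')m,\qquad g(rm)=\theta_g(r)\,gm .$$
A map of bundles is a family of $R$-linear maps commuting with $G$.

A span $T$ from $G/H$ to $G/L$ sends a bundle $M$ over $G/H$ to the bundle $TM$ over $G/L$ given by
$$
(TM)_y=\bigoplus_{q(t)=y}M_{p(t)},\qquad g(t,m)=(gt,gm). \tag{2}
$$
For composable spans, regrouping a double sum gives a natural isomorphism
$$
T(SM)\cong(T\circ S)M,\qquad (t,(s,m))\mapsto((t,s),m). \tag{3}
$$

If $M$ is a bundle over $G/H$, its fibre $M_H$ at the coset $H$ is an $A_H$-module, by $(rh)m=r(hm)$. Conversely, an $A_H$-module $N$ gives a bundle
$$\widetilde N_x=A_x\otimes_{A_H}N,$$
on which $R$ and $G$ act by left multiplication. We have $\widetilde N_H=N$. Comparing (1) with (2) gives
$$
(T\widetilde N)_L=B_T\otimes_{A_H}N. \tag{4}
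$$

**Lemma 1.** *For every bundle $M$ over $G/H$, the maps*
$$A_x\otimes_{A_H}M_H\to M_x,\qquad rg\otimes m\mapsto r(gm),$$
*form a natural isomorphism $\widetilde{M_H}\cong M$. Hence $M\mapsto M_H$ is an equivalence from bundles over $G/H$ to $A_H$-modules.*

*Proof.* The bundle axioms say that these maps are well defined, $R$-linear and compatible with $G$. If $x=gH$, every element of the source is uniquely of the form $g\otimes m$. So the map is $g\colon M_H\to M_{gH}$, which has inverse $g^{-1}$. ∎

Let $S$ be a span from $G/J$ to $G/H$, let $T$ be a span from $G/H$ to $G/L$, and let $N$ be an $A_J$-module. By (4) and Lemma 1, the bundle associated with $B_S\otimes_{A_J}N$ is naturally isomorphic to $S\widetilde N$. Apply $T$, take the fibre at $L$, and use (3) and (4). This gives a natural isomorphism of $A_L$-modules
$$
\mu\colon\ B_T\otimes_{A_H}B_S\otimes_{A_J}N\ \xrightarrow[\cong]{\ \varepsilon\ }\ \bigl(T(S\widetilde N)\bigr)_L\ \cong\ B_{T\circ S}\otimes_{A_J}N, \tag{5}
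$$
where $\varepsilon\bigl((t,rg)\otimes v\bigr)=(t,r(gv))$ for $v\in B_S\otimes_{A_J} N=(S\widetilde N)_H$.

**Proof of (a).** The elements $(t,g)$ with $q(t)=L$ and $g\in p(t)$ form a finite $R$-basis of $B_T$, and $L$ permutes them freely. So $B_T$ is a finitely generated free $A_L$-module. Therefore $B_T\otimes_{A_H}-$ is an exact functor $\mathcal P(A_H)\to\mathcal P(A_L)$.

By (1), isomorphic spans have isomorphic bimodules, the identity span has bimodule $A_H$, and $B_{T\sqcup T'}=B_T\oplus B_{T'}$. By (5), composites of spans go to composites of functors, up to natural isomorphism. Now apply $K_n$. ∎

The classical Mackey axioms are identities between spans, so they are included in this proof. For example, let $H,L\le D$. Transfer from $H$ to $D$ followed by restriction to $L$ is the span $G/L\times_{G/D}G/H$. Its orbits are those of the points $(L,xH)$, for $x\in L\backslash D/H$. The orbit of $(L,xH)$ is the span "restrict to $x^{-1}Lx\cap H$, conjugate by $x$, transfer to $L$". This is the double coset formula.

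## 3. The Malkiewich–Merling construction in terms of bundles

This section recalls definitions from [MM1, §4] and [MM2, §2] and rewrites them in our notation. Modules are taken in a fixed universe. In each Waldhausen category we identify all zero objects with one another, and the weak equivalences are the isomorphisms.

### Spectral Mackey functors

Let $\mathcal S_{H,L}$ be the Waldhausen category of spans from $G/H$ to $G/L$. A morphism $\beta\colon T\to T'$ is a partially defined $G$-map commuting with $p$ and $q$. This is the same as a map between the retractive $G$-sets obtained by adjoining a copy of $G/H\times G/L$. The cofibrations are the everywhere defined injections. Models are chosen so that composition of spans is strictly associative and unital.

A *spectral Mackey functor* is a module over the spectral category $\mathcal B^{\mathrm{Wald}}_G$ with mapping spectra $K(\mathcal S_{H,L})$. Restricting along the equivalence $\mathcal B_G\to\mathcal B^{\mathrm{Wald}}_G$ of [MM2, §2] turns our statements into the same statements for modules over the Guillou–May category $\mathcal B_G$.

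By a *strict action* we mean Waldhausen categories $\mathcal D_H$ with strictly associative and unital biexact functors $\mathcal S_{H,L}\times\mathcal D_H\to\mathcal D_L$. Waldhausen K-theory is a multifunctor [Z], which has the following consequence [MM2, §2].

> **Multiplicativity.** A strict action makes the spectra $K(\mathcal D_H)$ a spectral Mackey functor, in which a span $T$ acts on $\pi_n$ by $K_n(T\cdot-)$. Exact functors $\mathcal D_H\to\mathcal D'_H$ that commute strictly with the actions induce a map of spectral Mackey functors.

### Homotopy fixed points

For an $R$-module $P$, let ${}^gP$ be the same abelian group with $r$ acting as $\theta_g^{-1}(r)$. This defines an action of $G$ on $\mathcal P(R)$ that leaves underlying maps unchanged. (The inverse makes it a left action.) Let $\mathcal EG$ be the category with object set $G$ and one morphism between any two objects. Malkiewich and Merling use the categories
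$$\mathcal C(X)=\operatorname{Fun}(X\times\mathcal EG,\mathcal P(R))^G,$$
with pointwise cofibrations. Their model for $\mathcal P(R)^{hH}$ is $\mathcal C(G/H)$. A span $T$ acts by
$$(q_!p^*F)(y,-)=\bigoplus_{q(t)=y}F(p(t),-),$$
where the coproduct at $(gy,g)$ is chosen to be the $g$-translate of the one at $(y,e)$.

**Lemma 2.** *The assignment $F\mapsto(F(x,e))_{x\in X}$ is an isomorphism from $\mathcal C(X)$ to the category of bundles over $X$ with fibres in $\mathcal P(R)$. It carries $q_!p^*$ to the functor (2).*

*Proof.* Each object of $X\times\mathcal EG$ is uniquely a translate of some $(x,e)$. Each morphism is uniquely a translate of some $(gx,\,g\to e)$. So an equivariant assignment $F$ on objects and morphisms amounts to modules $M_x=F(x,e)$ and $R$-linear maps ${}^g(M_x)\to M_{gx}$. Such maps are exactly the additive maps $g\colon M_x\to M_{gx}$ with $g(rm)=\theta_g(r)\,gm$.

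The map underlying $F(x,\,a\to b)$ is then $b^{-1}a\colon M_{a^{-1}x}\to M_{b^{-1}x}$. So $F$ is a functor exactly when the other two bundle axioms hold. An equivariant transformation is determined by its components at the objects $(x,e)$, and it is natural exactly when they commute with $G$. Finally, evaluating $q_!p^*F$ at $(y,e)$ and at $(gy,\,g\to e)$ gives (2). ∎

We identify $\mathcal C(X)$ with this category of bundles. Its cofibrations are the fibrewise split injections. The associativity (Beck–Chevalley) isomorphism of [MM1] is the canonical identification of an iterated coproduct with a single one, which is (3).

### The strict action

To make the action strict, Malkiewich and Merling duplicate objects. Let $\mathcal C_H$ have as objects the pairs $(S,M)$, where $S$ is a span from some $G/J$ to $G/H$ and $M\in\mathcal C(G/J)$. A morphism $(S,M)\to(S',M')$ is a bundle map $\varphi\colon SM\to S'M'$. Thus $\mathcal C_H\simeq\mathcal C(G/H)$. The action is
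$$
T\cdot(S,M)=(T\circ S,M),\qquad (\beta\cdot\varphi)(t,v)=(\beta t,\varphi v). \tag{6}
$$
The second formula is read through (3), and it means $0$ where $\beta t$ is undefined.

This action is strictly unital. It is strictly associative because both ways of bracketing three morphisms $\alpha,\beta,\varphi$ give $(u,t,v)\mapsto(\alpha u,\beta t,\varphi v)$.

It is biexact for three reasons:

1. Each functor $T\cdot-$ is exact.
2. The action preserves finite coproducts in $T$, and cofibrations of spans are coproduct inclusions. So it is exact in $T$.
3. The pushout-product of $T\subseteq T'$ with a cofibration $\varphi$ is the direct sum of an identity map and the cofibration $(T'\smallsetminus T)\cdot\varphi$.

By definition, $\mathbf K^{\mathrm{MM}}_G(R)$ is the resulting spectral Mackey functor $G/H\mapsto K(\mathcal C_H)$.

## 4. The spectral Mackey functor and the comparison

Let $\mathcal P_H$ have as objects the pairs $(S,N)$, where $S$ is a span from some $G/J$ to $G/H$ and $N\in\mathcal P(A_J)$. A morphism $(S,N)\to(S',N')$ is an $A_H$-linear map $\varphi\colon B_S\otimes N\to B_{S'}\otimes N'$. The cofibrations are the split injections.

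The functor $\mathcal P_H\to\mathcal P(A_H)$ sending $(S,N)$ to $B_S\otimes N$ is fully faithful by definition. Taking $S$ to be the identity span shows that it is an equivalence of Waldhausen categories. Define
$$
T\cdot(S,N)=(T\circ S,N),\qquad \beta\cdot\varphi=\mu\,(B_\beta\otimes\varphi)\,\mu^{-1}, \tag{7}
$$
where $B_\beta(t,a)=(\beta t,a)$, or $0$ if $\beta t$ is undefined.

Next define
$$\iota\colon\mathcal P_H\to\mathcal C_H,\qquad (S,N)\mapsto(S,\widetilde N).$$
The fibres of $\widetilde N$ lie in $\mathcal P(R)$, since $\widetilde N_x$ is a summand of a finite sum of copies of $A_x$. For a morphism $\varphi$, let $\iota\varphi\colon S\widetilde N\to S'\widetilde{N'}$ be the bundle map whose fibre at $H$ is $\varphi$. By (4) and Lemma 1, this map exists and is unique, and $\iota$ is fully faithful. The functor $\iota$ is exact because it is additive and cofibrations in $\mathcal P_H$ split.

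**Lemma 3.** *The functors $\iota$ commute strictly with (6) and (7).*

*Proof.* On objects, both composites give $(T\circ S,\widetilde N)$. By Lemma 1, the equality $\iota(\beta\cdot\varphi)=\beta\cdot\iota\varphi$ can be checked on the fibre at $L$. By (5) and (7), it says there that
$$\varepsilon\circ(B_\beta\otimes\varphi)=(\beta\cdot\iota\varphi)\circ\varepsilon .$$
Both sides send $(t,rg)\otimes v$ to $\bigl(\beta t,\ r(g\,\varphi v)\bigr)$, because $\iota\varphi$ commutes with $r$ and $g$. ∎

**Proof of (b).** The action (7) is strictly associative and unital on objects. It is so on morphisms because (6) is, and $\iota$ is faithful and commutes with the actions. It is biexact for the same three reasons as (6). By multiplicativity,
$$\mathbf K_G(R)\colon\ G/H\mapsto K(\mathcal P_H)\simeq K(R_\theta[H])$$
is a spectral Mackey functor. Under $\mathcal P_H\simeq\mathcal P(A_H)$, the isomorphism $\mu$ identifies $T\cdot-$ with $B_T\otimes_{A_H}-$. Hence $\underline\pi_n\mathbf K_G(R)\cong\underline K_n^G(R)$. ∎

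**Proof of (c).** By Lemma 3 and multiplicativity, $\iota$ induces a map $\mathbf K_G(R)\to\mathbf K^{\mathrm{MM}}_G(R)$.

Suppose $|G|$ is invertible in $R$. We use Maschke's argument. Let $N$ be an $A_H$-module that is finitely generated and projective over $R$. The multiplication map $A_H\otimes_RN\to N$ has the section
$$
n\mapsto\frac1{|H|}\sum_{h\in H}h\otimes h^{-1}n. \tag{8}
$$
This section is $R$-linear because $h\otimes h^{-1}rn=rh\otimes h^{-1}n$. It is $H$-equivariant by reindexing the sum. So $N$ is a summand of $A_H\otimes_RN$, and $N\in\mathcal P(A_H)$.

Apply this to the fibre $M_H$ of any $M\in\mathcal C(G/H)$. Since $M\cong\widetilde{M_H}$ by Lemma 1, the functor $\iota$ is essentially surjective. If $\iota\varphi$ is a cofibration, then $\varphi$ is injective and its cokernel lies in $\mathcal P(R)$. The cokernel therefore lies in $\mathcal P(A_H)$, so $\varphi$ splits.

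Thus $\iota\colon\mathcal P_H\to\mathcal C_H$ is an equivalence of Waldhausen categories, and $K(\iota)$ is an equivalence for every $H$. ∎

**Remark.** Invertibility of $|G|$ was used only in (8). It suffices to have a central element $c\in R$ with $\sum_{g\in G}\theta_g(c)=1$. Let $c_H$ be the sum of the $\theta_g(c)$ over representatives $g$ of $H\backslash G$. Then $c_H$ is central and $\sum_{h\in H}\theta_h(c_H)=1$, so $n\mapsto\sum_h h\otimes c_Hh^{-1}n$ can replace (8). Hence (c) also holds for a finite Galois extension of fields with its Galois action, in any characteristic.
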